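# Multiplicities Associated to Self-Shadowed Events: Arbitrary Cross Sections and Percolating Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal relation between the minimum bias multiplicity distribution and the one associated to rare self-shadowed events is extended to events of any cross section. For independent collisions its error is obtained exactly, and it never exceeds the error for one elementary collision. For percolating strings an optimal universal inequality is proved, valid for any size, profile and density. It implies that hard yields grow at most quadratically with the multiplicity. For local fusion a linear bound from below is also proved.

## 1. Introduction

The multiplicity distribution $P_C$ associated to a self-shadowed event C was related in Refs. [1,2] to the minimum bias distribution $P$ by

$$P_C(n)=\frac{n}{\langle n\rangle}P(n). \tag{1}$$

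The derivation requires that C be rare, that the number $\nu$ of elementary collisions can be replaced by $n$, and that these collisions emit independently. It is remarked in Ref. [2] that universality is lost when C is not rare.

Later work added a shift in $n$ for cumulative triggers [3]. Ferreiro and Pajares [4] found that string percolation turns the linear weight in (1) into a quadratic one at high density. A faster than linear growth is observed [5], and its relation to overlapping sources is still under study [6]. The derivations in Refs. [3,4] keep C rare and replace the multiplicity by its mean at given $\nu$.

In this paper the three approximations are removed. For independent collisions we give a universal equation whose only inputs are $P$ and the measured fraction $\sigma_C/\sigma_{in}$, together with its exact error, Eq. (5). For percolating strings we prove an optimal bound with the same two inputs, Eq. (18). It keeps all fluctuations and holds below, at and above the percolation threshold.

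## 2. Associated Multiplicities at Arbitrary Cross Section

An event contains $\nu\ge1$ independent elementary collisions. The distribution $\varphi(\nu)$ is arbitrary, with generating function $\Phi$. Each collision is of type C with probability $0<\alpha<1$, and the event is of type C if at least one collision is [7]. The probabilities of a C-event at fixed $\nu$ and overall are

$$t(\nu)=1-(1-\alpha)^\nu,\qquad \gamma\equiv\frac{\sigma_C}{\sigma_{in}}=1-\Phi(1-\alpha). \tag{2}$$

One collision has multiplicity distribution $p$, with mean $\bar n>0$ and dispersion $d$. Conditioned on being of type C it has distribution $p_C$. This may differ from $p$, so the trigger can carry its own particles. We write $\langle\cdot\rangle$, $\langle\cdot\rangle_\nu$ and $\langle\cdot\rangle_C$ for minimum bias, fixed $\nu$ and triggered averages. All moments that appear are assumed finite.

Let $g,g_C,G,G_C$ be the generating functions of $p,p_C,P,P_C$. Subtracting the events without C gives

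$$G=\Phi(g),\qquad \gamma G_C=\Phi(g)-\Phi(g-\alpha g_C). \tag{3}$$

Assume $P(0)\le1-\gamma$, which is automatic if every C-event contains a counted particle. Then there is a unique $z\in[0,1)$ with $G(z)=1-\gamma$. The generalization of (1) will be

$$Q(n)=\frac{1-z^n}{\gamma}\,P(n),\qquad \sum_n z^nP(n)=1-\gamma . \tag{4}$$

The weight $1-z^n$ is familiar as the efficiency of a trigger fired independently by each particle. No such mechanism is assumed here.

Since $\Phi$ is strictly increasing, (2) and (3) give $g(z)=1-\alpha$. Hence $q(n)=(1-z^n)p(n)/\alpha$ is a probability distribution, namely (4) for a single collision. Call its generating function $g_q$, and put

$$a(s)=g(s)-\alpha g_C(s),\qquad b(s)=g(zs)=g(s)-\alpha g_q(s).$$

Both series have nonnegative coefficients, and $a(1)=b(1)=1-\alpha$. The generating function of $\gamma Q$ is $\Phi(g)-\Phi(b)$, so that of $\gamma(P_C-Q)$ is $\Phi(b)-\Phi(a)$. Extracting the factor $b-a=\alpha(g_C-g_q)$ from each $b^\nu-a^\nu$, we obtain

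$$\boxed{P_C-Q=\beta\,(p_C-q)*B.} \tag{5}$$

Here $*$ denotes convolution, and $B$ is the probability distribution whose generating function is

$$G_B=\frac{\alpha}{\beta\gamma}\sum_\nu\varphi(\nu)\sum_{l=0}^{\nu-1}a^lb^{\nu-1-l},\qquad \beta=\frac{\alpha\,\Phi'(1-\alpha)}{\gamma}. \tag{6}$$

The number $\beta$ is the probability that a C-event contains exactly one C-collision, so $0<\beta\le1$. The limit $\alpha\to0$ of (5) is equivalent to the known rule for size-biasing a random sum [8].

To read off the consequences, define the tails $\bar P(k)=\sum_{n\ge k}P(n)$ and the distances

$$W(P,P')=\sum_k|\bar P(k)-\bar P'(k)|,\qquad \Delta(P,P')=\tfrac12\sum_n|P(n)-P'(n)|.$$

We write $P\preceq P'$ when $\bar P(k)\le\bar P'(k)$ for every $k$. In that case $W$ is the difference of the means. We shall often use Chebyshev's inequality: two nondecreasing functions of one variable have nonnegative covariance. Thus reweighting by a nondecreasing factor moves a distribution up in the order $\preceq$.

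Equation (5) shows that $P_C=Q$ if and only if $p_C=q$. It also gives $\bar P_C-\bar Q=\beta(\bar p_C-\bar q)*B$. Therefore

$$W(P_C,Q)\le\beta\,W(p_C,q),\qquad \Delta(P_C,Q)\le\beta\,\Delta(p_C,q), \tag{7}$$

with equality for $\nu\equiv1$. Whatever $\varphi$ and $\alpha$ are, the error of (4) is at most that for one collision.

Suppose now that the trigger does not bias its own collision, $p_C=p$. Both $1-z^n$ and $n/(1-z^n)$ are nondecreasing, so $p\preceq q\preceq np/\bar n$. The last distribution has mean $\bar n+d^2/\bar n$. With $\bar n_q$ the mean of $q$, it follows that

$$P_C\preceq Q,\qquad W(P_C,Q)=\beta(\bar n_q-\bar n)\le\frac{d^2}{\bar n}. \tag{8}$$

For $\alpha\to0$ one has $z\to1$, $\beta\to1$ and $Q\to nP/\langle n\rangle$. So (1) is a strict mathematical upper bound in the order $\preceq$, and its error is exactly $W=d^2/\bar n$ for every $\varphi$.

The error also becomes small bin by bin. For a sum $X$ of independent integer variables with distributions $r_l$, the distance $\Delta$ between the distributions of $X$ and $X+1$ is at most [9]

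$$\sqrt{2/\pi}\,\Big[\tfrac14+\sum_l\sum_n\min\big(r_l(n),r_l(n+1)\big)\Big]^{-1/2}.$$

Let $c_0$ be the smaller value of the inner sum for the two distributions generated by $a/(1-\alpha)$ and $b/(1-\alpha)$. Summation by parts in (5) gives $\Delta(P_C,Q)\le\beta\,W(p_C,q)\,\Delta(B,B')$, where $B'$ is $B$ shifted by one. The terms with given $\nu$ in (6) are convolutions of $\nu-1$ factors, with total weight at most $\varphi(\nu)t(\nu)/\beta\gamma$. Hence

$$\Delta(P_C,Q)\le\sqrt{2/\pi}\;W(p_C,q)\,\Big\langle\big[\tfrac14+c_0(\nu-1)\big]^{-1/2}\Big\rangle_C . \tag{9}$$

### 2.1 $J/\Psi$ Absorption

Absorption changes the form of $t(\nu)$. To treat it, and later percolation, we use a comparison rule.

Let $Z$ be a variable such that $F(\nu)=\langle f(Z)\rangle_\nu$ is nondecreasing in $\nu$ for every bounded nondecreasing $f$. Let $w(Z)\ge0$ be nondecreasing, with $\langle w\rangle=\langle t\rangle$. Suppose that $\langle w\rangle_\nu-t(\nu)$ is nonpositive for $\nu<\nu_0$ and nonnegative for $\nu\ge\nu_0$. Then

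$$\langle wf\rangle-\langle tf\rangle=\sum_\nu\varphi(\nu)\,\mathrm{cov}_\nu(w,f)+\sum_\nu\varphi(\nu)\big[\langle w\rangle_\nu-t(\nu)\big]\big[F(\nu)-F(\nu_0)\big]\ge0, \tag{10}$$

because every term is nonnegative. If $\langle w\rangle_\nu-t(\nu)$ never changes sign, it vanishes on the support of $\varphi$ and the conclusion is the same.

Let the trigger probability depend on $\nu$ alone, with $t(\nu)/\nu^\varepsilon$ nonincreasing for some $0<\varepsilon\le1$. This includes the power absorption of Ref. [1] and, with $\varepsilon=1$, its two plasma scenarios.

The ratio $n/\nu$ is the average of the $\nu$ corresponding ratios obtained by omitting one collision. By concavity, $\langle n^\varepsilon\rangle_\nu/\nu^\varepsilon$ is nondecreasing. So (10) applies with $Z=n$ and $w\propto n^\varepsilon$, and gives

$$P_C\preceq\frac{n^\varepsilon}{\langle n^\varepsilon\rangle}\,P . \tag{11}$$

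The formula used in Refs. [1,2] to fit the $J/\Psi$ data is therefore also an exact upper bound.

## 3. Percolating Strings

The $\nu$ strings are now discs $D_i$ of area $S_1$. Their centres are drawn independently from an arbitrary transverse profile $\rho$, which for the moment does not depend on $\nu$. Each string is of type C with probability $\alpha$, independently of the other strings and of all positions.

Given the configuration, $n$ is Poissonian with mean $M$. Particles emitted by the trigger process itself are not counted. We consider the usual forms of color summation [10,11]:

$$M=\mu\sum_K\sqrt{\frac{N_KS_K}{S_1}},\qquad M=\frac{\mu}{S_1}\int\!\sqrt{N(y)}\,d^2y,\qquad M=\mu\sqrt{\frac{\nu S}{S_1}} . \tag{12}$$

We call them the cluster, local and mean-field rules. Here $\mu$ is the multiplicity of one string, and a connected cluster $K$ has $N_K$ strings and area $S_K$. Further, $N(y)$ is the number of strings covering $y$, and $S$ is the total covered area. Replacing $S$ by its mean in the last rule gives the damping factor used in Ref. [4]. In all three cases $\mu S/S_1\le M\le\mu\nu$.

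For $j=1,2$ define

$$Q_j(n)=\frac1\gamma\Big\langle\big(1-e^{-\kappa_jM^j}\big)\frac{e^{-M}M^n}{n!}\Big\rangle,\qquad \big\langle e^{-\kappa_jM^j}\big\rangle=1-\gamma . \tag{13}$$

The second equation fixes $\kappa_j>0$ uniquely, because $M\ge\mu$. The distribution $P_C$ is given by the first expression with the weight $t(\nu)$ in place of $1-e^{-\kappa_jM^j}$.

Although $M$ is not observed, $Q_1$ and $Q_2$ are determined by $P$ and $\gamma$ alone. Indeed $G(s)=\langle e^{M(s-1)}\rangle$ continues uniquely to $\mathrm{Re}\,s\le1$, and the generating functions of $Q_j$ are

$$G_1(s)=\frac{G(s)-G(s-\kappa_1)}{\gamma},\qquad G_2(s)=\frac1\gamma\Big[G(s)-\int\frac{dx}{\sqrt\pi}\,e^{-x^2}G\big(s+2ix\sqrt{\kappa_2}\big)\Big], \tag{14}$$

with $\kappa_j$ fixed by $G_j(1)=1$. Without fusion, $M=\mu\nu$ and $P_C=Q_1$ exactly.

The main step is a property of each single configuration. All three rules have the form $M=\int\sqrt{N(x)}\,d\lambda(x)$, where $x$ runs over occupied cells. The cells are respectively the clusters, the covered points, and the whole covered region. Let $e_i(x)=1$ if string $i$ belongs to cell $x$, and zero otherwise, so that $\sum_ie_i=N$. Let $M_i$ be the value of $M$ after string $i$ is removed. Then

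$$M_i\le\int\sqrt{N-e_i}\;d\lambda\le M . \tag{15}$$

For the local rule the first relation is an equality. For the mean-field rule it holds because the covered area cannot grow. For the cluster rule, the removal may break $K$ into pieces $K'$, which have disjoint areas. The Cauchy–Schwarz inequality then gives

$$\sum_{K'}\sqrt{N_{K'}S_{K'}}\le\sqrt{(N_K-1)S_K},$$

however large $K$ is.

A second use of Cauchy–Schwarz, in (15), gives $M_i^2\le M\int(N-e_i)N^{-1/2}d\lambda$. Summing over $i$,

$$\sum_{i=1}^\nu M_i^2\le(\nu-1)M^2 . \tag{16}$$

We now use the Loomis–Whitney inequality [12]. For $\nu\ge2$ independent variables, and functions $H_i\ge0$ such that $H_i$ does not depend on the $i$-th variable, it states that

$$\Big\langle\prod_iH_i^{1/(\nu-1)}\Big\rangle\le\prod_i\langle H_i\rangle^{1/(\nu-1)} .$$

Take $H_i=e^{-\kappa_2M_i^2}$ and put $u(\nu)=\langle e^{-\kappa_2M^2}\rangle_\nu$. By (16), $e^{-\kappa_2M^2}\le\prod_iH_i^{1/(\nu-1)}$. Therefore

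$$u(\nu)^{1/\nu}\le u(\nu-1)^{1/(\nu-1)} . \tag{17}$$

For the weight $w=1-e^{-\kappa_2M^2}$ we have $\langle w\rangle=\langle t\rangle=\gamma$. The difference $\langle w\rangle_\nu-t(\nu)$ has the sign of $1-\alpha-u(\nu)^{1/\nu}$. By (17), it can change sign only from negative to positive. By (15), $M$ never decreases when a string is added.

All the conditions of (10) thus hold with $Z=M$. Taking for $f(M)$ the probability that a Poisson variable of mean $M$ is at least $k$, we arrive at

$$\boxed{P_C\preceq Q_2 .} \tag{18}$$

This holds for the three rules and for all $\varphi,\rho,S_1,\mu$ and $\alpha$. It also gives the sum rule $W(P_C,Q_2)=\langle n\rangle_{Q_2}-\langle n\rangle_C$. Hence one measured mean fixes the distance between the two full distributions.

For $\alpha\to0$ the weights in (13) become proportional to $M^j$, and

$$Q_1(n)=\frac{(n+1)P(n+1)}{\langle n\rangle},\qquad Q_2(n)=\frac{(n+1)(n+2)P(n+2)}{\langle n(n-1)\rangle}. \tag{19}$$

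The inclusive trigger yield $Y$ has mean $\alpha\nu$ at fixed $\nu$, so it weights events as a rare trigger does, for any $\alpha$. Its self-normalized value in the class $n\ge k$ therefore obeys

$$\frac{\langle Y\rangle_{n\ge k}}{\langle Y\rangle}\le\frac{\sum_{n\ge k+2}n(n-1)P(n)}{\langle n(n-1)\rangle\,\bar P(k)} . \tag{20}$$

The quadratic growth found asymptotically in Ref. [4] is thus a limit that cannot be exceeded at any density. The coefficient in this limit is fixed by minimum bias data.

The assumptions can be relaxed in two directions.

First, (16) and concavity give $\nu^{-1}\sum_iM_i^{2\varepsilon}\le(1-1/\nu)^\varepsilon M^{2\varepsilon}$, so $\langle M^{2\varepsilon}\rangle_\nu/\nu^\varepsilon$ is nondecreasing. By (10), the absorbed triggers of Section 2.1 are bounded by the distribution with weight $M^{2\varepsilon}$. This argument uses only the symmetry among strings. In particular, (20) remains true if the profile fluctuates from event to event, independently of $\nu$.

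Second, for the local and mean-field rules the interaction region may grow with $\nu$. Let the centres be $L_\nu\xi_i$, with $\xi_i$ drawn from $\rho$ and $L_\nu$ nondecreasing. It suffices to show that $M$ does not decrease under a dilation of the centres. Then $\langle H_i\rangle_\nu\le u(\nu-1)$, the distribution of $M$ still increases with $\nu$, and the proof of (18) goes through.

We use an argument familiar from the Kneser–Poulsen problem. Let $V_{ik}$ be the set of points for which centre $i$ is among the $k$ nearest, with ties broken by the index. Then

$$\int\min(N,k)\,d^2y=\sum_i|D_i\cap V_{ik}|.$$

Each $V_{ik}$ is star-shaped about centre $i$, because another centre can become the nearer one along a ray from centre $i$ but cannot then cease to be so. Seen from centre $i$, a dilation therefore enlarges $V_{ik}$ and leaves $D_i$ unchanged. The case $k=1$ gives the monotonicity of $S$. The local rule follows from

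$$\sqrt N=\sum_{k\ge1}\big(2\sqrt k-\sqrt{k-1}-\sqrt{k+1}\big)\min(N,k),$$

whose coefficients are positive.

### 3.1 Low and High Density

The bound (18) is optimal. If all strings coincide, then $M^2=\mu^2\nu$ and $P_C=Q_2$ for every $\varphi$ and $\alpha$. Such models approximate any prescribed distribution of $M>0$, with any $\gamma$: take $\nu=\lceil M^2/\mu^2\rceil$ and let $\mu\to0$.

More generally, one can estimate how close $P_C$ is to $Q_1$ or $Q_2$. Fix $c>0$, and put

$$w=1-e^{-\kappa_jM^j},\qquad w_0=1-(1-\alpha)^{M^j/c}.$$

The function $1-(1-\alpha)^x$ is concave, increasing and zero at the origin. Hence $|w_0-t|\le t\,|M^j/c\nu-1|$. Moreover $w-w_0$ has a fixed sign and $\langle w\rangle=\langle t\rangle$, so $\langle|w-w_0|\rangle\le\langle|w_0-t|\rangle$. Since $\Delta(P_C,Q_j)\le\langle|w-t|\rangle/2\gamma$, we get

$$\Delta(P_C,Q_j)\le\Big\langle\Big|\frac{M^j}{c\nu}-1\Big|\Big\rangle_C . \tag{21}$$

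At low density take $j=1$ and $c=\mu$. Let $\rho_{\max}$ be the maximum of the profile density, and $\eta=\nu S_1\rho_{\max}$. We have

$$0\le1-\frac{M}{\mu\nu}\le1-\frac{S}{\nu S_1}\le\frac{1}{\nu S_1}\sum_{i<l}|D_i\cap D_l| .$$

Each overlap has mean at most $\rho_{\max}S_1^2$. Therefore $\Delta(P_C,Q_1)\le\langle\eta\rangle_C/2$.

At high density, let $\rho$ be fixed, with compact connected support. Then $M^2/\nu$ is bounded and converges almost surely to a constant $c>0$ as $\nu\to\infty$. For the local rule this follows from the law of large numbers for $N(y)/\nu$. For the other two rules, the centres become dense in the support, the discs eventually form one cluster, and $S$ increases to a nonrandom limit.

By (21), $\Delta(P_C,Q_2)\to0$ whenever $\nu\to\infty$ in probability, uniformly in $\alpha$. Dense strings thus obey a second universal equation, $P_C\simeq Q_2$.

### 3.2 A Lower Bound for Local Fusion

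For the local rule with a fixed profile, $P_C$ can also be bounded from below. Here adding a string raises $M$ by at most $\mu$. Let $f$ be bounded and nondecreasing.

The first step adapts the size-bias couplings of Ref. [13]. At fixed $\nu$ and $y$, the number $N=N(y)$ is binomial. We need only points $y$ that can be covered. Let $N'$ have the distribution of $N$ reweighted by $\sqrt N$. Reweighting by $N$ instead would give one plus a binomial variable with $\nu-1$ trials. So $N\preceq N'\preceq N+1$, and the quantile coupling has $N'-N\in\{0,1\}$.

A configuration conditioned on $N(y)=l+1$ is obtained from one conditioned on $N(y)=l$ by moving one string. This raises $M$ by at most $\mu$. Therefore

$$\langle\sqrt{N(y)}\,f(M)\rangle_\nu\le\langle\sqrt{N(y)}\rangle_\nu\,\langle f(M+\mu)\rangle_\nu .$$

Integrating over $y$ gives $\langle Mf(M)\rangle_\nu\le\langle M\rangle_\nu\langle f(M+\mu)\rangle_\nu$. For $w=1-e^{-\kappa_1M}$ the ratio $M/w$ is nondecreasing. Chebyshev's inequality then yields

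$$\langle wf(M)\rangle_\nu\le\langle w\rangle_\nu\,\langle f(M+\mu)\rangle_\nu . \tag{22}$$

For the second step, put $v(\nu)=\langle e^{-\kappa_1M}\rangle_\nu$, with $v(0)=1$. Let $A$ be a configuration of $\nu-1$ strings, and let $x,x'$ be two more independent strings. The concavity of the square root gives

$$M(A,x,x')\le M(A,x)+M(A,x')-M(A).$$

Let $h(A)$ be the average of $e^{-\kappa_1M(A,x)}$ over $x$. By the last inequality and Cauchy–Schwarz,

$$v(\nu+1)\ge\big\langle h(A)^2e^{\kappa_1M(A)}\big\rangle\ge\frac{v(\nu)^2}{v(\nu-1)} .$$

Thus $\ln v$ is convex and $v(\nu)^{1/\nu}$ is nondecreasing. It follows that $\langle w\rangle_\nu-t(\nu)$ can change sign only from positive to negative. The second sum in (10), with $F(\nu)=\langle f(M+\mu)\rangle_\nu$, is then nonpositive. Together with (22) this gives $\langle wf(M)\rangle\le\langle tf(M+\mu)\rangle$.

Choosing again a Poisson tail for $f$, we obtain for every $\varphi$, $\rho$ and $\alpha$

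$$\boxed{Q_1\preceq P_C*p,\qquad P_C\preceq Q_2,} \tag{23}$$

where $p$ is the Poisson distribution of one string. Up to the particles of one string, $P_C$ lies between the linear and the quadratic laws.

For rare triggers, (19) and (23) give

$$\frac{\langle n(n-1)\rangle}{\langle n\rangle}-\mu\le\langle n\rangle_C\le\frac{\langle n(n-1)(n-2)\rangle}{\langle n(n-1)\rangle}. \tag{24}$$

If these moments are those of a negative binomial with parameter $k_0$, then $\langle n\rangle_C/\langle n\rangle$ lies between $1+1/k_0-\mu/\langle n\rangle$ and $1+2/k_0$.

The lower bound does not extend to the cluster rule with an arbitrary profile. Fix $\nu$, so that $P_C=P$. Let the profile consist of two disjoint discs of equal weight and a third disc, of weight $1/\nu$, which overlaps both.

For large $\nu$ the third disc is empty with probability tending to $1/e$, and then $M/\mu\sqrt\nu\to\sqrt2$. Otherwise this ratio tends to a strictly larger constant. For a rare trigger, $\langle n\rangle_{Q_1}-\langle n\rangle_C=\mathrm{var}(M)/\langle M\rangle$ then grows like $\sqrt\nu$, and eventually exceeds $\mu$.

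## 4. Conclusions

The universal description of self-shadowed events does not require a small cross section. For independent collisions, the minimum bias distribution and the fraction $\sigma_C/\sigma_{in}$ determine the associated distribution, up to the error (5) of a single elementary collision. For a rare trigger that does not bias its own collision, the original law (1) is an upper bound with error exactly $d^2/\bar n$.

For fusing and percolating strings, the same two inputs determine an optimal upper bound, which is approached at high density. For local fusion they also give a lower bound, up to the particles of one string.

These results provide tests without free parameters. A violation of (8) excludes independent emission with such a trigger. A violation of (18) or (20) excludes all the string models of Section 3 at once, whatever their radius, profile or density. In both tests the particles that accompany the trigger must be left out of $n$. No comparison with data has been attempted here.

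## References

1. C. Pajares, C.A. Salgado and E.G. Ferreiro, hep-ph/9807450.
2. J. Dias de Deus, C. Pajares and C.A. Salgado, hep-ph/9702397; hep-ph/9705425.
3. M.A. Braun, J. Dias de Deus and C. Pajares, hep-ph/9907303.
4. E.G. Ferreiro and C. Pajares, arXiv:1203.5936; arXiv:1501.03381.
5. ALICE Collaboration, arXiv:2604.07968.
6. E.G.S. Luna and M.G. Ryskin, arXiv:2603.27778.
7. R. Blankenbecler, A. Capella, J. Tran Thanh Van, C. Pajares and A.V. Ramallo, *Phys. Lett.* B **107**, 106 (1981).
8. R. Arratia, L. Goldstein and F. Kochman, arXiv:1308.2729.
9. L. Mattner and B. Roos, *Probab. Theory Relat. Fields* **139**, 191 (2007).
10. M.A. Braun and C. Pajares, hep-ph/9907332.
11. M.A. Braun, F. del Moral and C. Pajares, *Phys. Rev.* C **65**, 024907 (2002); M.A. Braun *et al.*, arXiv:1501.01524.
12. L.H. Loomis and H. Whitney, *Bull. Amer. Math. Soc.* **55**, 961 (1949); H. Finner, *Ann. Probab.* **20**, 1893 (1992).
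13. L. Goldstein and M.D. Penrose, arXiv:0812.3084; J. Bartroff, L. Goldstein and Ü. Işlak, arXiv:1402.6769.
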